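\documentclass[10pt,aps,pre,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-2}
\newcommand{\beq}{\begin{equation}}\newcommand{\eeq}{\end{equation}}
\newcommand{\ph}{\widehat\varphi}\newcommand{\de}{\mathrm d}\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}\newcommand{\gn}[1]{\|#1\|_{\rm g}}
\newcommand{\LL}{\mathcal L}\newcommand{\FF}{\mathcal F}\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Bounds on the jamming transition of gradient descent in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soft repulsive spheres that follow the gradient of their energy from a random configuration either remove all their overlaps or remain jammed. In infinite dimensions this process is described by dynamical mean field theory, but the density $\ph_J$ that separates the two outcomes has been estimated only by simulation. We bound it directly from the mean field equations, with no ansatz for their long-time behavior. In the units of the Random Lorentz Gas we prove that $2\le\ph_J<4$, to be compared with the numerical estimate $2.1\pm0.2$. For $\ph<2$ the energy decays at least as fast as $\exp[-2(1-\sqrt{\ph/2})^2t]$, the displacement stays finite, and the final isostaticity index is strictly smaller than $\ph/2$. We also obtain explicit upper and lower bounds on the asymptotic energy in the jammed phase. In the appendix we apply the method to the perceptron, where it gives the exact capacity in the convex case and a convergence guarantee in the non-convex one.
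\end{abstract}

\maketitle

\section{Introduction}

Gradient descent (GD) in a high-dimensional random landscape can often be reduced to a self-consistent process for one variable. This reduction, known as dynamical mean field theory (DMFT), does not by itself say what energy is reached at long times. The usual next step is an ansatz for the asymptotic regime. That step succeeds for the pure spherical $p$-spin model~\cite{CK93}, but it is much more delicate for mixed models, where it is still being developed~\cite{FFR20,LCLR26}. A complementary approach, also pursued for spherical spin glasses, is to look for inequalities that need no ansatz~\cite{BGJ20,Se24}.

In a constraint satisfaction problem, the first question is whether the final energy vanishes. For soft repulsive spheres the answer changes at the jamming density $\ph_J$~\cite{OSLN03}, and the perceptron has a transition of the same kind~\cite{FP16}. Manacorda and Zamponi~\cite{MZ22} studied the DMFT of this problem in dimension $d\to\infty$. Assuming fast convergence to a state of zero energy, they expressed the long-time response and the vibrational spectrum in terms of the final isostaticity index $c_\infty$. Their analysis leaves $c_\infty$ and $\ph_J$ undetermined, and does not capture the isolated mode that sets the relaxation time~\cite{LDW13,HI20}. From simulations of the Random Lorentz Gas (RLG), which obeys the same DMFT, they found $c_\infty\approx\ph/2$ and $\ph_J=2.1\pm0.2$.

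Charbonneau and Morse~\cite{CM23} later simulated the Mari-Kurchan model, which also has this DMFT, and found fewer contacts and a higher jamming density. Charbonneau and Michelen~\cite{CM26} recently proved that the void of the RLG stops percolating at a density between $1/2$ and $5$, but that geometric threshold does not determine what GD does. For perceptrons, the best performance of a class of algorithms that includes GD is now characterized by a stochastic control problem~\cite{MZ24,HSS26}. This limits GD from one side and gives no guarantee that it succeeds. To our knowledge, no bound on $\ph_J$ has been derived from the DMFT of spheres, in either direction.

Here we derive both. Let $e(t)$ be the energy, $c(t)$ the isostaticity index and $\Delta(t)$ the mean square displacement (MSD), and set
\beq
e_\infty=\lim_{t\to\infty}e(t)\ ,\qquad c_\infty=\liminf_{t\to\infty}c(t)\ ,\qquad
\lambda_1=\liminf_{t\to\infty}\frac{-\log e(t)}{2t}\ ,\qquad \lambda_*=\big(1-\sqrt{\ph/2}\big)^2\ .
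\eeq
We prove that every solution of the DMFT equations for harmonic spheres has the following properties.
\begin{enumerate}
\item[(i)] For $0<\ph<2$, one has $e(t)\le\ph\,e^{-2\lambda_*t}$ at all times. The MSD converges, and $2\ph\le\Delta(\infty)\le2\ph/\lambda_*$.
\item[(ii)] In the same range, $\lambda_1>\lambda_*$ and $c_\infty<\ph/2$. If $c_\infty>0$, then also $\lambda_1\le(1-\sqrt{c_\infty})^2$.
\item[(iii)] For $\ph\ge2$, one has $e_\infty\le\frac{9\pi}{64}(\ph-2)^2$.
\item[(iv)] For $\ph\ge3.98$, one has $e_\infty>0$, with the explicit bound of Eq.~\eqref{eq:elow}.
\end{enumerate}
Any density that separates $e_\infty=0$ from $e_\infty>0$ therefore satisfies
\beq\label{eq:main}
2\le\ph_J\le3.98\quad\text{(RLG)}\ ,\qquad\qquad 4\le\ph_J\le7.96\quad\text{(many-body system)}\ .
\eeq
As in Ref.~\cite{MZ22}, the DMFT equations are our starting point, and we do not address their derivation or well-posedness.

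In section~\ref{sec:dmft} we establish some exact properties of the equations. Statements (i) and (ii) are proved in section~\ref{sec:unj}, and (iii) and (iv) in section~\ref{sec:jam}. Section~\ref{sec:num} compares them with published simulations, and section~\ref{sec:concl} lists what remains open. Appendix~\ref{app:perc} treats the perceptron, and appendices~\ref{app:B} and~\ref{app:C} contain two steps of the proof of (iv).

\section{Dynamical mean field theory}\label{sec:dmft}

\subsection{Definitions}

We use RLG units: the scaled packing fraction $\ph$ is half that of the many-body system, and the MSD is twice as large. We write $x_\pm=\max(\pm x,0)$. The potential is $\bar v(h)=h_-^2/2$, where $h$ is the scaled gap between the tracer and an obstacle. The force and the contact indicator are
\beq
f(t)=h(t)_-\ ,\qquad\theta_t=\ind\{h(t)<0\}\ .
\eeq
The gap depends on its initial value $h_0$ and on a centered Gaussian noise $\Xi$. We denote the noise average by $\E$, and define
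\beq
\av{A}=\ph\int_{-\infty}^{\infty}\de h_0\,e^{h_0}\,\E[A]\ ,\qquad\|A\|^2=\av{A^2}\ ,\qquad\gn{G}^2=\E[G^2]\ .
\eeq
The last norm is used for Gaussian variables. The energy, pressure and isostaticity index are $e=\av{f^2}/2$, $p=\av f$ and $c=\av\theta$. We also set $n(t)=\|f(t)\|=\sqrt{2e(t)}$. Initially $e=p=c=\ph$.

The DMFT equations, derived in Ref.~\cite{AMZ19} and specialized to GD in Ref.~\cite[Sec.~II\,A]{MZ22}, are
\begin{align}
\dot y(t)&=-\kappa(t)y(t)+\int_0^t\de s\,M_R(t,s)y(s)+f(t)+\Xi(t)\ ,&y(0)&=0\ ,\label{eq:y}\\
\partial_tH(t,s)&=-[\kappa(t)+\theta_t]H(t,s)+\int_s^t\de u\,M_R(t,u)H(u,s)\ ,&H(s,s)&=\theta_s\ ,\label{eq:H}\\
\partial_tR(t,s)&=-\kappa(t)R(t,s)+\int_s^t\de u\,M_R(t,u)R(u,s)\ ,&R(s,s)&=1\ ,\label{eq:R}
\end{align}
with $h(t)=h_0+y(t)+\Delta(t)/2$ and
\beq\label{eq:ker}
\begin{split}
&\kappa(t)=c(t)-p(t)\ ,\qquad M_R(t,s)=\av{\theta_tH(t,s)}\ ,\qquad M_C(t,s)=\E[\Xi(t)\Xi(s)]=\av{f(t)f(s)}\ ,\\
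&\Delta(t)=\int_0^t\de s\int_0^t\de s'\,R(t,s)M_C(s,s')R(t,s')\ .
\end{split}
\eeq
In the notation of that reference, $\widehat\zeta=\varepsilon=1$, $R=2\mathcal R$ and $\Delta=2\Delta_r$. The last line is the solution of the linear equation for the correlation function. By a solution we mean continuous kernels $\kappa,M_R,M_C$ that satisfy these equations at all times.

Solving Eq.~\eqref{eq:y} with the Green function $R$ splits the gap in two parts:
\beq\label{eq:split}
h=w+\delta\ ,\qquad w(t)=h_0+\frac{\Delta(t)}2+Z(t)\ ,\qquad Z(t)=\int_0^t\de s\,R(t,s)\Xi(s)\ ,\qquad\delta(t)=\int_0^t\de s\,R(t,s)f(s)\ .
\eeq
The \emph{cavity gap} $w$ is the gap that the obstacle would have if it exerted no force, and $\delta$ is the tracer's reaction to that force. By Eq.~\eqref{eq:ker}, the linear map $J:f(s)\mapsto\Xi(s)$ preserves scalar products. It sends $\delta$ to $Z$ and $\dot\delta$ to $\dot Z$, so at equal times
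\beq\label{eq:iso}
\gn\Xi=n\ ,\qquad\gn Z^2=\|\delta\|^2=\Delta\ ,\qquad\E[\Xi Z]=\av{f\delta}\ ,\qquad\E[\Xi\dot Z]=\langle f\dot\delta\rangle\ .
\eeq

On a finite interval $[0,T]$, Gr\"onwall's lemma shows that $h$ is a Lipschitz function of the path $w$. It also shows that $f$, $\theta$ and $H$ vanish unless $h_0<\sup_{s\le T}|Z(s)|$. This supremum has Gaussian tails, so all the averages below converge despite the weight $e^{h_0}$, and can be differentiated and integrated by parts. Derivatives of Lipschitz functions are understood almost everywhere.

\subsection{Positivity of the response}\label{sec:pos}

We first show that $H\ge0$, and hence $M_R\ge0$. With $E(t,s)=\exp[-\int_s^t(\kappa+\theta)]>0$, Eq.~\eqref{eq:H} reads
\beq
H(t,s)=\theta_sE(t,s)+\int_s^t\de v\,E(t,v)\int_s^v\de u\,M_R(v,u)H(u,s)\ .
\eeq
On $[0,T]$ the functions $E,H,M_R$ and $c$ are bounded, uniformly over trajectories. Let $\omega(t)$ be the supremum of $H(v,s)_-$ over trajectories and over $s\le v\le t$. Then $M_R(v,u)_-\le c(v)\omega(v)$, so the negative part of $M_R(v,u)H(u,s)$ is at most a constant times $\omega(v)$. It follows that $\omega(t)\le K\int_0^t\omega$ for some $K$, which forces $\omega=0$.

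Since $M_R\ge0$, the same argument gives a \emph{comparison principle}. Suppose that $x\ge0$ on $[0,s]$ and that, for $t>s$,
\beq
\dot x(t)\ge-a(t)x(t)+\int_0^t\de u\,M_R(t,u)x(u)\ ,
\eeq
with $a$ locally bounded. Then $x(t)\ge0$ for all $t$. In particular $R\ge0$, where we set $R(t,s)=0$ for $t<s$. Therefore
\beq\label{eq:support}
\delta(t)\ge0\ ,\qquad0\le f(t)\le w(t)_-\ .
\eeq
An obstacle can thus be in contact only if its cavity gap is negative.

Next, change $w(s)$ into $w(s)+\epsilon k(s)$ at fixed kernels. Eqs.~\eqref{eq:H} and~\eqref{eq:R} give $H(t,s)=R(t,s)\theta_s-\int_s^t\de u\,R(t,u)\theta_uH(u,s)$. Linearizing Eq.~\eqref{eq:split}, we then find
\beq\label{eq:lin}
\partial_\epsilon h(t)=k(t)-\int_0^t\de s\,H(t,s)k(s)\ ,\qquad
\av{\partial_\epsilon f(t)}=-c(t)k(t)+\int_0^t\de s\,M_R(t,s)k(s)\ .
\eeq
The choice $k=1$ is a shift of $h_0$, for which an integration by parts gives $\av{\partial_{h_0}f}=-p$. Hence
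\beq\label{eq:sum}
\kappa(t)=\int_0^t\de s\,M_R(t,s)\ .
\eeq
This sum rule expresses the statistical translation invariance of the obstacles. It was found in Ref.~\cite{MZ22} in the dilute and long-time limits, and we see that it always holds. The kernel terms in Eqs.~\eqref{eq:y}--\eqref{eq:R} can therefore be written as
\beq
\LL x(t)=\int_0^t\de u\,M_R(t,u)\,[x(u)-x(t)]\ .
\eeq
Constants solve $\dot x=\LL x$, so the comparison principle also gives $R\le1$.

\subsection{Two Gaussian identities}

Fix $t$ and omit it from the notation. For a centered variable $G$ that is jointly Gaussian with the noise, define $\widetilde G=G+\E[GZ]$. Changing variable from $h_0$ to $w$ turns the weight $e^{h_0}$ into $e^we^{-Z-\Delta/2}$. The second factor has unit mean, and its effect on $G$ is a shift by $-\E[GZ]$. For any function $A$ we thus have
\beq\label{eq:tilt}
\big\langle A(w,\widetilde G)\big\rangle=\ph\int\de w\,e^w\,\E[A(w,G)]\ .
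\eeq
In words, under $\av\cdot$ the cavity gap has density $\ph e^w$, and $\widetilde G$ is a centered Gaussian independent of it. In particular $\|w_-\|^2=2\ph$, and Eq.~\eqref{eq:support} gives $c(t)\le\ph$.

By Gaussian integration by parts, $\av{fG}$ equals $\av{\partial_\epsilon f}$ in Eq.~\eqref{eq:lin} with $k(s)=\E[GZ(s)]$. Adding $p\,k(t)$ gives $\langle f\widetilde G\rangle=\LL k(t)=\E[G\,\LL Z]$. Since $\dot Z=\LL Z+\Xi$, we obtain the second identity,
\beq\label{eq:stein}
\E[G\dot Z]=\E[G\,\Xi]+\langle f\widetilde G\rangle\ .
\eeq

\section{Long-time dynamics in the unjammed phase}\label{sec:unj}

\subsection{Exponential relaxation}\label{sec:exp}

We apply Eq.~\eqref{eq:stein} twice. For $G=\dot Z$ we have $\widetilde G=\dot Z+\dot\Delta/2=\dot w$. With Eq.~\eqref{eq:iso}, this gives the energy balance
\beq\label{eq:diss}
\gn{\dot Z}^2=\langle f\dot\delta\rangle+\av{f\dot w}=-\dot e\ .
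\eeq
For $G=-\Xi/n$, which has unit variance, we write $z=\widetilde G$. The Cauchy-Schwarz inequality on the left side of Eq.~\eqref{eq:stein} gives
\beq\label{eq:key}
\gn{\dot Z}\ge n-\av{fz}\ .
\eeq
The force is non-negative and vanishes unless $w<0$. By Eq.~\eqref{eq:tilt}, $z$ is a standard Gaussian independent of $w$. Therefore
\beq\label{eq:CS}
\av{fz}\le\av{f\,z_+\ind\{w<0\}}\le n\,\av{z_+^2\ind\{w<0\}}^{1/2}=n\sqrt{\ph/2}\ .
\eeq
The same estimate holds for every $G$ of unit variance. It gives $\gn{\dot Z}\le(1+\sqrt{\ph/2})\,n$, so $n$ cannot vanish in finite time.

Let $\lambda(t)=-\dot e/(2e)=\gn{\dot Z}^2/n^2$ be the instantaneous relaxation rate. Eqs.~\eqref{eq:key} and~\eqref{eq:CS} show that, for $\ph<2$,
\beq\label{eq:PL}
\lambda(t)\ge\lambda_*\quad\text{at all times}\ ,\qquad e(t)\le\ph\,e^{-2\lambda_*t}\ .
\eeq
Moreover $\dot n=-\sqrt\lambda\,\gn{\dot Z}$, so that $\int_0^\infty\gn{\dot Z}\,\de t\le\sqrt{2\ph/\lambda_*}$. Hence $Z(t)$ converges and $\Delta(t)\le2\ph/\lambda_*$. Finally, $\delta+f\ge w_-$ implies $\sqrt\Delta+n\ge\sqrt{2\ph}$, and thus $\Delta(\infty)\ge2\ph$. This proves (i).

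The number $2$ has a geometric origin. A fixed point of space overlaps with about $\ph d$ obstacles, whose directions are independent. For $\ph<2$ these directions lie in a half-space~\cite{We62,Co65}, so repulsive forces along them cannot balance. Gordon's inequality~\cite{Go88} quantifies this with the constant $\lambda_*$, and the same factor $\E z_+^2=1/2$ governs non-negative principal component analysis~\cite{MR16}. That argument does not apply to the tracer, whose position depends on the obstacles. Eqs.~\eqref{eq:support} and~\eqref{eq:stein} show that its conclusion nevertheless holds along the whole trajectory.

The threshold does not depend on the potential being harmonic. Let $\bar v$ be convex and zero for $h\ge0$, with bounded $\bar v''$. With $f=-\bar v'(h)$ and $\theta$ replaced by $\bar v''(h)\ge0$, the same steps give $-\dot e\ge\lambda_*\|f\|^2$. Convexity gives $\bar v(h)\le fw_-$, hence $e\le\sqrt{2\ph}\,\|f\|$. It follows that $e(t)\le2\ph/(\lambda_*t)$ for $\ph<2$.

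\subsection{Contact number and relaxation rate}\label{sec:edge}

We now show that, at any density where $e_\infty=0$,
\beq\label{eq:edge}
\lambda_1\le(1-\sqrt a)^2\qquad\text{for every }0<a<\min(c_\infty,1)\ .
\eeq
Relaxation is thus no faster than the lower edge of the Marchenko-Pastur spectrum of Ref.~\cite{MZ22}. We assume neither time-translation invariance nor convergence of the set of contacts.

Let $F(t,s)=1-\int_s^t\de u\,H(t,u)$ for $t>s$, and $F=1$ for $t\le s$. By Eqs.~\eqref{eq:H} and~\eqref{eq:sum}, it obeys $\partial_tF=\LL F-\theta_tF$ for $t>s$. Let $\Gamma(t,s)$ solve the same problem with $\theta\equiv1$. The operator $\LL$ is non-negative on decreasing functions, so the comparison principle gives $F(t,s)\ge\Gamma(t,s)\ge e^{-(t-s)}$. The integrated kernel then satisfies
\beq\label{eq:chi}
\widehat\chi(t,s)\equiv\int_0^s\de u\,M_R(t,u)=\av{\theta_tF(t,s)}-p(t)\ge c(t)\Gamma(t,s)-p(t)\ .
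\eeq
At $s=0$ this gives $p(t)=\av{\theta_tF(t,0)}\ge c(t)\Gamma(t,0)$. Since $p^2\le2ce$, we obtain
\beq\label{eq:eG}
2e(t)\ge c(t)\,\Gamma(t,0)^2\ .
\eeq

We compare $\Gamma$ with the decreasing function
\beq
\gamma(\tau)=\int_{\lambda_-}^{\lambda_+}\de\lambda\,\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi a\lambda}\,e^{-\lambda\tau}\ ,\qquad\lambda_\pm=(1\pm\sqrt a)^2\ ,\qquad\gamma(0)=1\ .
\eeq
Its Laplace transform $\tilde\gamma(\zeta)$ obeys the Marchenko-Pastur equation $(\zeta\tilde\gamma-1)(1+a\tilde\gamma)=-\tilde\gamma$, that is,
\beq\label{eq:gam}
\dot\gamma(\tau)+\gamma(\tau)=a\int_0^\tau\de u\,\gamma(\tau-u)\,|\dot\gamma(u)|\ .
\eeq
Given $\epsilon>0$, choose $T$ such that $c(t)\ge a$ and $p(t)\le\epsilon$ for $t\ge T$. Let $D(\tau)\le1$ be the supremum of $[\gamma(\tau')-\Gamma(s+\tau',s)]_+$ over $s\ge T$ and $0\le\tau'\le\tau$. For $s\ge T$ and $x(t)=\gamma((t-s)_+)$, Eqs.~\eqref{eq:chi} and~\eqref{eq:gam} give, for $t>s$,
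\beq
\LL x(t)=\int_s^t\de u\,\widehat\chi(t,u)\,|\dot x(u)|\ge\dot x(t)+x(t)-D(t-s)-\epsilon\ .
\eeq
So $X=x-\Gamma(\cdot,s)$ obeys $\dot X\le\LL X-X+D(t-s)+\epsilon$. The non-decreasing function $\int_0^{(t-s)_+}(D+\epsilon)$ obeys the reverse inequality, and hence dominates $X$. It follows that $D(\tau)\le\int_0^\tau(D+\epsilon)$, so that $D(\tau)\le\epsilon e^\tau$.

Now fix $L>0$ and take $\epsilon=\gamma(L)e^{-L}/2$. Then $\Gamma(t,s)\ge\gamma(L)/2$ for $T\le s\le t\le s+L$. The comparison principle also gives $\Gamma(t,0)\ge\Gamma(t,s)\min_{u\le s}\Gamma(u,0)$. After time $T$, the running minimum of $\Gamma(\cdot,0)$ is therefore multiplied by at least $\gamma(L)/2$ over each interval of length $L$. By Eq.~\eqref{eq:eG}, $\lambda_1\le-L^{-1}\log[\gamma(L)/2]$. Letting $L\to\infty$ proves Eq.~\eqref{eq:edge}.

\subsection{Memory of the initial contacts}\label{sec:strict}

For $\ph<2$, Eqs.~\eqref{eq:PL} and~\eqref{eq:edge} already imply $c_\infty\le\ph/2$. To complete (ii), it is enough to show that $\liminf_t\lambda(t)>\lambda_*$. The reason is that the push given by an initial contact is never undone.

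We have $F(u,0)\ge e^{-s}$ for $u\le s$, so the comparison principle gives $F(t,0)\ge e^{-s}F(t,s)$. By Eq.~\eqref{eq:chi}, $\widehat\chi(t,s)\le(e^s-1)p(t)$. The function equal to $1-R(t,s)$ for $t\ge s$, and to zero before, solves $\dot x=\LL x+\widehat\chi(t,s)$. Hence
\beq
1-R(t,s)=\int_s^t\de u\,R(t,u)\widehat\chi(u,s)\le(e^s-1)\int_0^\infty\de u\,p(u)\ .
\eeq
The last integral is finite by Eq.~\eqref{eq:PL}. There is thus an $s_0>0$ such that $R(t,s)\ge1/2$ whenever $s\le s_0\le t$. Let $Y$ be the value of $\frac12\int_0^{s_0}f(s)\,\de s$ at $h_0=-1$. It depends only on the noise and is almost surely positive. Since $\partial h(t)/\partial h_0=F(t,0)>0$, the force is non-increasing in $h_0$, and
\beq\label{eq:Y}
\delta(t)\ge Y\qquad\text{for }t\ge s_0,\ h_0\le-1\ .
\eeq

Suppose that $\lambda\to\lambda_*$ along a sequence of times going to infinity. Then Eq.~\eqref{eq:CS} is asymptotically saturated, which means that
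\beq\label{eq:sat}
\|f/n-f_*\|\to0\ ,\qquad f_*=\sqrt{2/\ph}\;z_+\ind\{w<0\}\ .
\eeq
On contacts $\delta\le w_-$, so $0\le\E[\Xi Z]/n\le\av{fw_-}/n\to\sqrt{\ph/\pi}$. Since $\Delta(\infty)\ge2\ph$, the correlation coefficient of $\Xi$ and $Z$ lies between $0$ and $1/\sqrt{2\pi}+o(1)$. The Gaussian pair $(z,Z+\Delta/2)$ thus has bounded mean and a bounded, uniformly non-degenerate covariance. The event $\{z>1,\ 1<Z+\Delta/2<2\}$ then has probability at least $2\pi_0$, for some $\pi_0>0$ independent of time.

Choose $\epsilon\in(0,1)$ with $\Pr(Y<\epsilon)<\pi_0$. On the part of this event where $Y\ge\epsilon$, consider the values of $h_0$ for which $-\epsilon<w<0$. They lie in $(-3,-1)$, so Eq.~\eqref{eq:Y} gives $f=0$, whereas $f_*>1$. This set has weight at least $\ph\,e^{-3}\epsilon\pi_0$, which contradicts Eq.~\eqref{eq:sat}. Statement (ii) follows.

\section{Asymptotic energy in the jammed phase}\label{sec:jam}

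\subsection{Upper bound}

Eq.~\eqref{eq:key} holds at every density, and so far we have used only the sign and the support of $f$. We now use the full constraint $0\le f\le w_-$. Maximizing over this interval gives
\beq
nfz-\tfrac12f^2\le\tfrac12\big[(nz_+)^2-(nz_+-w_-)_+^2\big]\ .
\eeq
Averaging with Eq.~\eqref{eq:tilt}, we find
\beq\label{eq:Psi}
n\av{fz}\le\frac{n^2}2+\ph\,\Psi(n)\ ,\qquad
\Psi(n)=\int_0^\infty\frac{\de z\,e^{-z^2/2}}{\sqrt{2\pi}}\big(nz-1+e^{-nz}\big)\ .
\eeq

Let $b=8/(3\sqrt{2\pi})$. The function $\Psi$ solves $\Psi'=n(\Psi+\frac12-\frac38bn)$, and therefore
\beq
\frac{\de}{\de n}\left[\Big(\frac{n^2}{2(2+bn)}-\Psi\Big)e^{-n^2/2}\right]=\frac{n^3e^{-n^2/2}}{2(2+bn)^2}\Big[2(b^2-1)-b\big(1-\tfrac34b^2\big)n\Big]\ .
\eeq
Since $1<b^2<4/3$, the bracket on the left first increases and then decreases. It vanishes at $0$ and at infinity, so it is non-negative. Thus $\Psi(n)\le n^2/[2(2+bn)]$, and Eqs.~\eqref{eq:key} and~\eqref{eq:Psi} yield
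\beq
\sqrt{\lambda(t)}\ge\frac12\left(1-\frac{\ph}{2+b\,n(t)}\right)\ .
\eeq
Let $\ph\ge2$. If $n(\infty)$ exceeded $(\ph-2)/b$, then $\lambda$ would be bounded away from zero and $n$ would tend to zero, a contradiction. We conclude that
\beq
e_\infty\le\frac{(\ph-2)^2}{2b^2}=\frac{9\pi}{64}(\ph-2)^2\ ,
\eeq
which is (iii). At $\ph=2$ the same inequality gives $\dot n\le-Kn^3$ with $K>0$, so that $e(t)=O(1/t)$.

\subsection{Lower bound}\label{sec:low}

States of zero energy exist at every finite $\ph$, so a proof of jamming must use a property of the dynamics. We use causality. We will show that, for all $t$ and all $0<x_0<x$,
\beq\label{eq:elow}
e(t)\ge(x-x_0)\left\{{\rm erf}(\sqrt2)\,[1-\FF(x)]\,\ph-\frac12\log\Big(1+\frac8{x_0}\Big)-\log\frac32\right\}\ ,\qquad
\FF(x)=\int_{-\infty}^0\de h\,e^{h-h^2/(2x)}\ .
\eeq
To deduce (iv), take $x_0=1/10$ and $x$ slightly larger. The two logarithms add up to $\log(27/2)<2.603$. From $\FF(x)=\sqrt{\pi x/2}\,e^{x/2}\,{\rm erfc}\sqrt{x/2}$ we get $1-\FF(1/10)>0.6867$, and ${\rm erf}(\sqrt2)>0.9544$. For $\ph\ge3.98$ the first term then exceeds $2.608$.

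The strategy comes from the theory of algorithmic thresholds~\cite{AMS21,AM20,MZ24,HSS26}. One views the algorithm as a controlled diffusion, and bounds the control by a Parisi equation whose parameter need not be monotonic. What is specific to spheres is that the number of constraints per degree of freedom is infinite and the displacement is unbounded. We therefore need an estimate that is uniform in $\Delta$.

\paragraph*{Step 1: causality.} In appendix~\ref{app:B} we show that $e(t)$ is a limit of quantities of the form
\beq\label{eq:repr}
\tilde e=\tfrac12\av{h_-^2}\ ,\qquad h=h_0+q/2+B_q+\delta_q\ .
\eeq
Here $q\ge0$ is a number, $B_\tau$ is a standard Brownian motion in an auxiliary time $\tau\in[0,q]$, and $\delta_\tau$ is a martingale for the same filtration at fixed $h_0$. The function $A(\tau)=\|\delta_\tau\|^2$ satisfies
\beq\label{eq:budget}
A(\tau)\ge\tau\ ,\qquad A(q)=q\ .
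\eeq
It is enough to prove Eq.~\eqref{eq:elow} for $\tilde e$.

\paragraph*{Step 2: the reaction as a drift.} Let $m(s)>0$ be a step function on $[0,q]$, and define
\beq
\Lambda(s)=x_0+\int_0^sm\ ,\qquad U_\tau=\int_{[0,\tau]}\frac{\de\delta_{\tau'}}{\Lambda(q-\tau')}\ ,\qquad
X_\tau=h_0+\frac\tau2+B_\tau+\int_0^\tau\de\tau'\,m(q-\tau')U_{\tau'}\ .
\eeq
The initial values of $\delta_\tau$ and $A(\tau)$ count as jumps at $\tau=0$. Exchanging the integrals gives $h=X_q+x_0U_q$. By the orthogonality of martingale increments,
\beq\label{eq:cost}
x_0\|U_q\|^2+\int_0^q\de\tau\,m(q-\tau)\|U_\tau\|^2=\int_{[0,q]}\frac{\de A(\tau)}{\Lambda(q-\tau)}\le\int_0^q\frac{\de s}{\Lambda(s)}\ .
\eeq
The inequality follows from Eq.~\eqref{eq:budget} by an integration by parts, because $1/\Lambda(q-\tau)$ increases with $\tau$.

\paragraph*{Step 3: the Parisi equation.} Let $\Phi(s,h)\ge0$ solve
\beq\label{eq:parisi}
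\partial_s\Phi=\tfrac12\big[\Phi''+\Phi'-m(s)\Phi'^2\big]\ ,\qquad\Phi(0,h)=h_-^2/(2x)\ .
\eeq
On each interval where $m$ is constant, $e^{-m\Phi}$ evolves by Gaussian convolution, so $\Phi$ is smooth in $h$ and convex. By Jensen's inequality it lies below the solution with $m=0$. Hence $\Phi'$ grows at most linearly as $h\to-\infty$, and $\Phi,\Phi'$ have Gaussian decay as $h\to+\infty$.

By It\^o's formula, the drift of $\Phi(q-\tau,X_\tau)$ is $\frac m2\Phi'^2+mU\Phi'\ge-\frac m2U^2$. At the final time, $(X_q)_-\le h_-+x_0|U_q|$ and the Cauchy-Schwarz inequality give
\beq
\Phi(0,X_q)\le\frac{h_-^2}{2(x-x_0)}+\frac{x_0}2U_q^2\ .
\eeq
Averaging and using Eq.~\eqref{eq:cost}, we obtain
\beq\label{eq:dual}
\frac{\tilde e}{x-x_0}\ge\ph\int\de h\,e^h\,\Phi(q,h)-\frac12\int_0^q\frac{\de s}{\Lambda(s)}\ .
\eeq

\paragraph*{Step 4: choice of $m$.} For constant $m$ the last term diverges as $\log q$. We take instead
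\beq
m_*(s)=1\quad(s\le8)\ ,\qquad m_*(s)=\tfrac32e^{(s-8)/8}\quad(s>8)\ .
\eeq
We approximate it uniformly from below on $[0,q]$, by step functions equal to $1$ for $s\le8$. Appendix~\ref{app:C} shows that, for all of these and for every $q$,
\beq\label{eq:mass}
\int\de h\,e^h\,\Phi(q,h)\ge{\rm erf}(\sqrt2)\,[1-\FF(x)]\ .
\eeq
For $m=m_*$ we have
\beq
\frac12\int_0^\infty\frac{\de s}{\Lambda(s)}\le\frac12\int_0^8\frac{\de s}{x_0+s}+\frac12\int_0^\infty\frac{\de u}{12e^{u/8}-4}=\frac12\log\Big(1+\frac8{x_0}\Big)+\log\frac32\ .
\eeq
Inserting both estimates in Eq.~\eqref{eq:dual} proves Eq.~\eqref{eq:elow}.

\section{Comparison with numerical results}\label{sec:num}

Simulations take $t\to\infty$ before $d\to\infty$, whereas DMFT does the opposite. The energy decreases with time at any $d$, so our upper bounds on $e_\infty$, and with them $\ph_J\ge2$, hold for either order. The other statements refer to the order of DMFT.

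The bound $\ph_J\ge2$ lies within the error bar of the estimate $2.1\pm0.2$ of Ref.~\cite{MZ22}, and excludes its lowest part. The bound $\ph_J\le3.98$ is much further from the data. It does not exclude the replica thresholds $3.13$ and $3.43$ discussed in that reference.

The observed relation $c_\infty\approx\ph/2$ was attributed in Ref.~\cite{MZ22} to the dilute limit. At fixed time, however, that limit preserves all the initial contacts. It gives $c(t)=\ph$ in RLG units, and the factor $1/2$ appears only in many-body units. Statement (ii) shows that more than half of the initial number of contacts is eventually lost, however small the density. The limits $\ph\to0$ and $t\to\infty$ therefore do not commute.

Statement (ii) also shows that $\ph/2$ is a strict upper bound on $c_\infty$, so the linear law is not exact at any density below $2$. This bears on a discrepancy reported in Ref.~\cite{CM23}. At $\ph=1$, the RLG data approach $c_\infty=0.5$, while the Mari-Kurchan data approach $0.425$. The first value cannot be the exact DMFT result, and the second is compatible with our bound. If the second is correct, (ii) confines the relaxation rate to the narrow range $0.085<\lambda_1<0.122$.

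\section{Conclusions and perspectives}\label{sec:concl}

We have shown that the DMFT of gradient descent has both an unjammed and a jammed phase, and we have located the transition within a factor of two. The lower bound rests on the positivity of the response, which restricts contacts to obstacles with a negative cavity gap. For $\ph<2$, this establishes the exponential convergence to zero energy that was assumed in Ref.~\cite{MZ22}. The upper bound rests on causality. The bounds on the energy hold whether ergodicity breaking is weak or strong, so any proposed aging solution must satisfy them.

Several questions remain open.
\begin{itemize}
\item We have not determined $\ph_J$, nor shown that the transition is unique. The memory effect of section~\ref{sec:strict} suggests that $\ph_J>2$ strictly. Our argument for it needs a finite MSD and an integrable pressure, which we have proved only for $\ph<2$.
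\item The rate $\lambda_1$ is bounded on both sides but not computed, and the critical exponents of the transition are out of reach of these bounds.
\item Optimizing $m(s)$ in Eq.~\eqref{eq:dual} should lower the constant $3.98$. That argument hardly uses the fact that the dynamics follows the gradient, so we do not expect it to reach $\ph_J$.
\end{itemize}

\appendix

\section{The perceptron}\label{app:perc}

Consider the spherical perceptron with margin $\sigma$, load $\alpha$ and loss $h_-^2/2$, started from a uniformly random point. Its DMFT equations~\cite{ABUZ18}, as written in Ref.~\cite[App.~A]{MZ22}, have the form of Eqs.~\eqref{eq:y}--\eqref{eq:ker} with three changes. The gap is $h=y-\sigma$, where $y(0)$ is a standard Gaussian independent of the noise. The average is $\av\cdot=\alpha\E[\cdot]$. Finally, $\kappa$ is replaced by a function $\tilde\nu(t)$ that enforces the spherical constraint.

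Eq.~\eqref{eq:split} then holds with $w=Z-\sigma$ and $Z(t)=R(t,0)y(0)+\int_0^t\de s\,R(t,s)\Xi(s)$. The covariance of $Z$ is the correlation function of the weights, so $\E Z^2=1$. The positivity argument of section~\ref{sec:pos} is unchanged, and so are Eq.~\eqref{eq:support} and the relations involving $\Xi$ in Eq.~\eqref{eq:iso}. Eq.~\eqref{eq:stein} holds for every $G$ with $\E[GZ(t)]=0$, because the terms proportional to $k(t)$ then vanish. This includes $G=\dot Z$, so Eq.~\eqref{eq:diss} holds too.

Since $\E[\Xi Z]=\av{f\delta}\ge0$, we can write $\Xi=n(Z\sin\vartheta-z\cos\vartheta)$. Here $\vartheta\in[0,\pi/2]$ and $z$ is a standard Gaussian independent of $Z(t)$. Eq.~\eqref{eq:stein} with $G=z$, and the fact that $\delta\le\sigma-Z$ on contacts, give
\beq
n\cos\vartheta\le\gn{\dot Z}+\av{fz}\ ,\qquad n\sin\vartheta\le\av{f(\sigma-Z)}\ .
\eeq
We multiply by $\cos\vartheta$ and $\sin\vartheta$ respectively, add, and argue as in Eq.~\eqref{eq:CS}. The result is $n\le\gn{\dot Z}+n\sqrt{\alpha/\alpha_*}$, with
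\beq
\frac1{\alpha_*(\sigma)}=\max_{0\le\vartheta\le\pi/2}\E\Big[\big(z\cos\vartheta+(\sigma-Z)\sin\vartheta\big)_+^2\,\ind\{Z<\sigma\}\Big]\ .
\eeq
For $\alpha<\alpha_*(\sigma)$ we therefore have
\beq
e(t)\le e(0)\exp\big[-2(1-\sqrt{\alpha/\alpha_*})^2\,t\big]\ .
\eeq

For $\sigma\ge0$, dropping the indicator bounds the expectation by $\E(z+\sigma\sin\vartheta)_+^2\le\E(z+\sigma)_+^2$, with equality at $\vartheta=\pi/2$. So $\alpha_*$ is exactly Gardner's capacity~\cite{Ga88}. The method is thus sharp in the convex case, and the relaxation time diverges at most as $(\alpha_*-\alpha)^{-2}$.

For $\sigma<0$ the problem is not convex. As $\sigma\to-\infty$, the variable $\sigma-Z$ conditioned on $Z<\sigma$ tends to zero in mean square, so $\alpha_*\sim2/\Pr(Z<\sigma)$. This is twice the load guaranteed for the linear programming algorithm of Ref.~\cite{MZZ21}. That guarantee is proved for the microscopic model, whereas ours is a consequence of the DMFT equations.

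\section{Causal representation of the gap}\label{app:B}

We derive Eqs.~\eqref{eq:repr} and~\eqref{eq:budget}. Fix $t$ and an integer $N$, and set $t_k=kt/N$ and $R_{kj}=\int_{t_j}^{t_{j+1}}\de s\,R(t_k,s)$, so that $0\le R_{kj}\le t/N$. For $k=0,\dots,N$, define recursively
\beq
\delta^k=\sum_{j<k}R_{kj}f^j\ ,\qquad Z^k=J\delta^k\ ,\qquad w^k=h_0+\tfrac12\gn{Z^k}^2+Z^k\ ,\qquad f^k=(w^k+\delta^k)_-\ .
\eeq
Each $f^k$ has finite norm, because $f^k\le w^k_-$. After each step we extend the isometry $J$ to $f^k$. If $f^k$ has a component orthogonal to the current domain of $J$, we normalize that component and map it to a new independent standard Gaussian.

We first show that $\|f^N-f(t)\|\to0$. Let $G=Z^k-Z(t_k)$ and $D_k=\gn G=\|\delta^k-\delta(t_k)\|$. Then $w^k-w(t_k)=\widetilde G+D_k^2/2$, and Eq.~\eqref{eq:tilt} gives
\beq
\av{[w^k-w(t_k)]^2\,\ind\{w(t_k)<0\}}=\ph\,(D_k^2+D_k^4/4)\ .
\eeq
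By symmetry the same holds with $\ind\{w^k<0\}$. Outside these two sets both forces vanish. As long as $D_k\le2$, we thus have $\|f^k-f(t_k)\|\le KD_k$ with $K=1+2\sqrt{\ph}$.

Let $\omega_N$ be the supremum of $\|f(s)-f(s')\|$ over $s,s'\le t$ with $|s-s'|\le t/N$. It tends to zero because $M_C$ is continuous. We have $D_k\le(t/N)\sum_{j<k}(KD_j+\omega_N)$, and by induction $D_k\le t\,\omega_Ne^{Kt}$ for large $N$. Hence $\tilde e=\|f^N\|^2/2$ converges to $e(t)$.

Now apply the Gram-Schmidt procedure to $f^0,\dots,f^{N-1}$, skipping linearly dependent terms. This gives orthonormal functions $\phi_1,\phi_2,\dots$, and the $\xi_j=J\phi_j$ are independent standard Gaussians. Since $f^k$ depends only on $h_0,Jf^0,\dots,Jf^{k-1}$, the function $\phi_j$ depends only on $h_0,\xi_1,\dots,\xi_{j-1}$. Write
\beq
\delta^N=\sum_ja_j\phi_j\ ,\qquad Z^N=\sum_ja_j\xi_j\ ,\qquad\tau_j=\sum_{i\le j}a_i^2\ ,\qquad q=\sum_ja_j^2\ .
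\eeq
Using independent Brownian bridges, construct a Brownian motion with $B_{\tau_j}-B_{\tau_{j-1}}=a_j\xi_j$, so that $B_q=Z^N$. Let the information at time $\tau$ consist of $h_0$, the path of $B$ up to $\tau$, and the $\xi_j$ with $\tau_j\le\tau$. Let $\delta_\tau$ be the conditional mean of $\delta^N$ given this information.

Then $\delta_q=\delta^N$, which gives Eq.~\eqref{eq:repr} and $A(q)=q$. For $\tau_{j-1}\le\tau<\tau_j$, the functions $\phi_1,\dots,\phi_j$ are already known at time $\tau$. Bessel's inequality then gives $A(\tau)\ge\sum_{i\le j}a_i^2=\tau_j>\tau$, which proves Eq.~\eqref{eq:budget}.

\section{A uniform estimate for the Parisi equation}\label{app:C}

We prove Eq.~\eqref{eq:mass}. Let $P_s\psi(h)=\E\,\psi(h+s/2+\sqrt s\,z)$, with $z$ a standard Gaussian. This semigroup is self-adjoint for the weight $e^h$ and conserves $\int e^h\psi$. For $s\le8$ we have $m=1$, so $\psi_s=1-e^{-\Phi(s,\cdot)}$ equals $P_s\psi_0$, and
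\beq
\int e^h\Phi\ge\int e^h\psi_s=1-\FF(x)\ .
\eeq
This settles the case $q\le8$.

For a step $\psi=\ind\{h<a\}$, self-adjointness gives
\beq
\int e^h(P_8\psi)^2=\int e^h\psi\,P_{16}\psi=e^a\,\E\min(1,e^{-8-4z})={\rm erfc}(\sqrt2)\int e^h\psi\ .
\eeq
The function $\psi_0$ decreases from $1$ to $0$, so it is an average of such steps. By Jensen's inequality, $\int e^h\psi_8^2\le{\rm erfc}(\sqrt2)[1-\FF(x)]$.

For $s\ge8$, define
\beq
\nu(s)=3e^{(s-8)/8}\ ,\qquad g=e^{-\nu\Phi}\in(0,1]\ ,\qquad W(s)=\frac1\nu\int e^h(1-g)\le\int e^h\Phi\ .
\eeq
At $s=8$ we have $g=(1-\psi_8)^3$, and therefore
\beq
W(8)\ge\int e^h(\psi_8-\psi_8^2)\ge{\rm erf}(\sqrt2)\,[1-\FF(x)]\ .
\eeq
It remains to show that $W$ does not decrease. Eq.~\eqref{eq:parisi} and an integration by parts give
\beq
\frac{\de W}{\de s}=\frac{\nu-m}{2\nu^2}\,I-\frac1{8\nu}\,S\ ,\qquad I=4\int e^h\big[(\sqrt g)'\big]^2\ ,\qquad S=\int e^h(1-g+g\log g)\ .
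\eeq
Since $m\le\nu/2$, it is enough to prove that $S\le2I$.

Set $u=1-\sqrt g$. The identity $\int e^hu^2=-2\int e^huu'$ and the Cauchy-Schwarz inequality give Hardy's inequality, $\int e^hu^2\le I$. Moreover, $1-g+g\log g\le2u^2$ for $0<g\le1$. Indeed, with $v=g^{-1/2}\ge1$ this reads $v^2-4v+3+2\log v\ge0$, whose left side vanishes at $v=1$ and has derivative $2(v-1)^2/v\ge0$. Hence $S\le2I$, and Eq.~\eqref{eq:mass} follows.

\begin{thebibliography}{99}
\bibitem{CK93} L.~F. Cugliandolo and J.~Kurchan, Phys. Rev. Lett. \textbf{71}, 173 (1993).
\bibitem{FFR20} G.~Folena, S.~Franz, and F.~Ricci-Tersenghi, Phys. Rev. X \textbf{10}, 031045 (2020).
\bibitem{LCLR26} J.~Lang, V.~Citro, L.~Leuzzi, and F.~Ricci-Tersenghi, \emph{Aging phase diagram and exact asymptotic energies of mixed spherical spin glasses}, arXiv:2608.20623.
\bibitem{BGJ20} G.~Ben Arous, R.~Gheissari, and A.~Jagannath, Commun. Math. Phys. \textbf{373}, 1011 (2020).
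\bibitem{Se24} M.~Sellke, \emph{The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses}, Commun. Pure Appl. Math. \textbf{77} (2024).
\bibitem{OSLN03} C.~S. O'Hern, L.~E. Silbert, A.~J. Liu, and S.~R. Nagel, Phys. Rev. E \textbf{68}, 011306 (2003).
\bibitem{FP16} S.~Franz and G.~Parisi, J. Phys. A \textbf{49}, 145001 (2016).
\bibitem{MZ22} A.~Manacorda and F.~Zamponi, \emph{Gradient descent dynamics and the jamming transition in infinite dimensions}, J. Phys. A \textbf{55}, 334001 (2022), arXiv:2201.01161.
\bibitem{LDW13} E.~Lerner, G.~D\"uring, and M.~Wyart, Proc. Natl. Acad. Sci. USA \textbf{109}, 4798 (2012).
\bibitem{HI20} S.~Hwang and H.~Ikeda, Phys. Rev. E \textbf{101}, 052308 (2020), arXiv:1910.07307.
\bibitem{CM23} P.~Charbonneau and P.~K. Morse, \emph{Jamming, relaxation, and memory in a structureless glass former}, arXiv:2304.11100.
\bibitem{CM26} P.~Charbonneau and M.~Michelen, \emph{On the critical value of void percolation in high dimensions}, arXiv:2611.07196.
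\bibitem{MZ24} A.~Montanari and K.~Zhou, \emph{Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time?}, arXiv:2406.02970.
\bibitem{HSS26} B.~Huang, M.~Sellke, and N.~Sun, \emph{Algorithmic threshold for high-dimensional projection pursuit I: general theory}, arXiv:2608.29416.
\bibitem{AMZ19} E.~Agoritsas, T.~Maimbourg, and F.~Zamponi, J. Phys. A \textbf{52}, 144002 (2019).
\bibitem{We62} J.~G. Wendel, Math. Scand. \textbf{11}, 109 (1962).
\bibitem{Co65} T.~M. Cover, IEEE Trans. Electron. Comput. \textbf{EC-14}, 326 (1965).
\bibitem{Go88} Y.~Gordon, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics Vol.~1317 (Springer, 1988), p.~84.
\bibitem{MR16} A.~Montanari and E.~Richard, IEEE Trans. Inf. Theory \textbf{62}, 1458 (2016).
\bibitem{AMS21} A.~El Alaoui, A.~Montanari, and M.~Sellke, Ann. Probab. \textbf{49}, 2922 (2021).
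\bibitem{AM20} A.~El Alaoui and A.~Montanari, \emph{Algorithmic thresholds in mean field spin glasses}, arXiv:2009.11481.
\bibitem{ABUZ18} E.~Agoritsas, G.~Biroli, P.~Urbani, and F.~Zamponi, J. Phys. A \textbf{51}, 085002 (2018).
\bibitem{Ga88} E.~Gardner, J. Phys. A \textbf{21}, 257 (1988).
\bibitem{MZZ21} A.~Montanari, Y.~Zhong, and K.~Zhou, \emph{Tractability from overparametrization: the example of the negative perceptron}, arXiv:2110.15824.
\end{thebibliography}

\end{document}
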